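\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calW}{\mathcal W}
\newcommand{\uD}{\underline{D}}
\newcommand{\uI}{\underline{I}}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfJ}{\mathbf J}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\pfstep}[1]{\vspace{.5em}\noindent{\it #1.}}

\begin{document}

\title[]{Global solutions of arbitrary size to the Einstein-scalar-field system in spherical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
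Luk, Oh and Yang constructed causally geodesically complete, spherically symmetric solutions of the Einstein-scalar-field system which have infinite bounded variation norm and infinite mass, but small amplitude. We show that neither smallness nor decay is needed if the scalar field is prescribed on the axis instead of on a light cone. Every smooth function $f$ of proper time is the central value of exactly one globally regular solution, and every globally regular solution arises in this way. Moreover:
\begin{enumerate}
\item The solution is causally geodesically complete to the future and to the past if $f'$ grows at most linearly. We determine exactly which growth rates of $f'$ guarantee completeness.
\item If $f$ satisfies the hypothesis of Luk, Oh and Yang with an arbitrarily large constant, then their uniform estimates hold, with constants depending on it.
\item Every regular causal diamond around the axis, however strong the field in it, is part of a solution of finite mass which is complete in both time directions.
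\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns globally regular, spherically symmetric solutions $(\mathcal M,g,\phi)$ of the $(3+1)$-dimensional Einstein-scalar-field system
\begin{equation}\label{ESS}
Ric_{\alpha\beta}=2\rd_\alpha\phi\,\rd_\beta\phi,\qquad \Box_g\phi=0.
\end{equation}
Luk, Oh and Yang \cite{LOY} found causally geodesically complete solutions whose bounded variation (BV) norm and Bondi mass are infinite. As they point out, these solutions are pointwise small, and are large only because they fail to decay at infinity. We remove the restrictions on amplitude and on decay, and parametrize \emph{all} globally regular solutions by one free function.

To state the results, write the metric in double null form,
\[
g=-\Omega^2\,du\,dv+r^2d\sigma_{\mathbb S^2},
\]
with $u=v$ on the axis $\Gamma=\{r=0\}$. Let $m$ be the Hawking mass, so that $1-\frac{2m}r=-4\Omega^{-2}\rd_ur\,\rd_vr$. Where $\rd_vr>0>\rd_ur$, the system \eqref{ESS} is equivalent to
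\begin{equation}\label{SSESF}\tag{SSESF}
\left\{\begin{aligned}
\rd_u\rd_vr&=\frac{2m\,\rd_ur\,\rd_vr}{(1-\frac{2m}r)r^2},&\qquad
\rd_u\rd_v(r\phi)&=\phi\,\rd_u\rd_vr,\\
\rd_ur\,\rd_um&=\tfrac12(1-\tfrac{2m}r)r^2(\rd_u\phi)^2,&
\rd_vr\,\rd_vm&=\tfrac12(1-\tfrac{2m}r)r^2(\rd_v\phi)^2.
\end{aligned}\right.
\end{equation}
In the characteristic initial value problem one normalizes $\rd_vr=\frac12$ on an outgoing cone $C_{u_0}=\{u=u_0,\ v\ge u_0\}$ and prescribes there the function
\[
\Phi=(\rd_vr)^{-1}\rd_v(r\phi).
\]
The BV norm of the data is $\int|\Phi'|\,dv$, and the Bondi mass is $\lim_{v\to\infty}m(u_0,v)$.

Christodoulou proved global existence when $\Phi$ is small and decaying \cite{C86}, and later when its BV norm is small \cite{C93}. The main theorem of \cite{LOY} gives future causal geodesic completeness, together with uniform estimates, when
\begin{equation}\label{LOYcond}
\int_u^v|\Phi|\,dv'\le\epsilon(v-u)^{1-\gamma},\qquad |\Phi(v)|+|\Phi'(v)|\le\epsilon\qquad(u_0\le u\le v)
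\end{equation}
for some $\gamma>0$ and a small $\epsilon=\epsilon(\gamma)$. Solutions that are also past complete are obtained there in the limit $u_0\to-\infty$. Since then, Liu and Zhang \cite{LZ} have treated small data with slow power decay. Shen and Wan \cite{SW} have proved completeness for $\Phi$ small in $\dot H^{1/2}$, and have shown that this is sharp in their scale of weighted spaces. The large data results on decay and stability in \cite{LO1,LO2,Kil} take a global solution as their input.

Each of these existence theorems is perturbative, and $2m/r$ is uniformly small in the solutions it produces. Some restriction on $\Phi$ is unavoidable, since smooth compactly supported data can form trapped surfaces \cite{C91}. In particular, the theorem of \cite{LOY} is false for large $\epsilon$.

Our starting point is that for the flat wave equation $\phi(u,v)$ is the average of $\Phi$ over $[u,v]$. There the incoming wave $\Phi$ is also the value of $\phi$ on the axis. For \eqref{SSESF} these two functions differ, and it is the second that can be chosen freely. For an interval $I\subseteq\R$ let
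\[
\calD_I=\{(u,v)\in I\times I:u\le v\}.
\]
We normalize the null coordinates by proper time along $\Gamma$ and impose
\begin{equation}\label{axis}
r(t,t)=0,\qquad \Omega(t,t)=1,\qquad \phi(t,t)=f(t)\qquad(t\in I).
\end{equation}
We also write
\[
\osc(u,v)=\max_{[u,v]}f-\min_{[u,v]}f,\qquad \TV(u,v)=\int_u^v|f'|\,dt.
\]
Our main results are the next two theorems.

\begin{theorem}\label{thm:main}
For every interval $I$ and every $f\in C^\infty(I)$ there is a unique smooth solution of \eqref{SSESF} on $\calD_I$ satisfying \eqref{axis}. It depends continuously on $f$ in $C^\infty_{\rm loc}$. At each $(u,v)\in\calD_I$ it obeys
\begin{equation}\label{main:geo}
\frac12\le\rd_vr,\ -\rd_ur\le\frac12e^{\osc\cdot\TV},\qquad
1\le\Omega^2\le e^{\osc\cdot\TV},\qquad
0\le\frac{2m}r\le\frac{\osc^2}{1+\osc^2},
\end{equation}
and
\begin{equation}\label{main:max}
\min_{[u,v]}f\ \le\ \phi,\ \frac{\rd_v(r\phi)}{\rd_vr},\ \frac{\rd_u(r\phi)}{\rd_ur}\ \le\ \max_{[u,v]}f.
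\end{equation}
For $I=\R$ it defines a smooth, globally hyperbolic solution of \eqref{ESS} on $\mathcal M=\R^4$.
\end{theorem}

\begin{theorem}\label{thm:cgc}
Let $\Lambda:[0,\infty)\to[1,\infty)$ be nondecreasing. Consider the functions $f\in C^\infty(\R)$ with $|f'(t)|\le\Lambda(t)$ for $t\ge0$.
\begin{enumerate}
\item If $\int_0^\infty dt/\Lambda(t)=\infty$, then each of them gives a future causally geodesically complete spacetime.
\item If $\int_0^\infty dt/\Lambda(t)<\infty$, then one of them gives a spacetime with a future incomplete null geodesic.
\end{enumerate}
The same statements hold towards the past. In particular, the spacetime is causally geodesically complete in both time directions whenever $|f'(t)|\le A(1+|t|)$ for some $A<\infty$.
\end{theorem}

Call smooth characteristic data $\Phi$ \emph{globally regular} if they give rise to a smooth solution on $\calD_{[u_0,\infty)}$ in which $\Gamma$ has infinite length. Since $\Gamma$ is a geodesic, the last condition is necessary for future completeness.

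\begin{corollary}\label{cor:param}
The map which sends $f$ to the data induced on $C_0$ is a bijection from $C^\infty([0,\infty))$ onto the set of globally regular characteristic data.
\end{corollary}

\begin{proof}
Given $f$, the bound \eqref{main:geo} shows that $v\mapsto u_0+2r(0,v)$ is a diffeomorphism of $[0,\infty)$ onto $[u_0,\infty)$. Applied to both null coordinates, it puts the solution in the gauge of the characteristic problem. So the induced $\Phi$ is globally regular. Conversely, globally regular data determine their solution uniquely \cite[Section 2.1]{LOY}, and passing to proper time gives a function $f$ on $[0,\infty)$. By the uniqueness in Theorem~\ref{thm:main}, the two constructions are inverse to each other.
\end{proof}

\begin{remark}
Our family therefore contains all the smooth solutions of \cite{C86,C93,LOY,LZ,SW}. Corollary~\ref{cor:param} describes the globally regular data as the range of a map. It is not a test for whether a given $\Phi$ lies in that range, and we claim no new test of this kind.
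\end{remark}

\subsection{Uniform estimates at large amplitude}

The bounds \eqref{main:geo} deteriorate as $v-u\to\infty$, and in general the solution need not be asymptotically flat (see Appendix~\ref{app}). The next theorem is the direct counterpart of the main theorem of \cite{LOY}. Once \eqref{LOYcond} is imposed on $f$, the small constant may be replaced by any constant.

\begin{theorem}\label{thm:unif}
Let $0<\gamma<1$ and $0<A<\infty$. Suppose that $f\in C^\infty(\R)$ satisfies
\begin{equation}\label{sparse}
\int_u^v|f|\,dt\le A(v-u)^{1-\gamma},\qquad |f(v)|+|f'(v)|\le A\qquad(u\le v).
\end{equation}
Then the solution is future and past causally geodesically complete. There is $C=C(A,\gamma)$ such that, on all of $\calD_\R$,
\begin{equation}\label{unif:geo}
\frac12\le\rd_vr,\ -\rd_ur\le C,\qquad 1-\frac{2m}r\ge\frac1C,\qquad |\phi|+\frac{2m}r\le C\min\{1,r^{-\gamma}\},
\end{equation}
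\begin{equation}\label{unif:der}
|\rd_v(r\phi)|+|\rd_u(r\phi)|+|\rd_v^2(r\phi)|+|\rd_u^2(r\phi)|+|\rd_v^2r|+|\rd_u^2r|\le C.
\end{equation}
For every $u_0$, the data induced on $C_{u_0}$ satisfy \eqref{LOYcond} with $C$ in place of $\epsilon$. The functions $\rd_vr$ and $\rd_v(r\phi)$ converge as $u\to-\infty$, and $\rd_ur$ and $\rd_u(r\phi)$ converge as $v\to\infty$, in each case at the rate $O(r^{-\gamma})$.
\end{theorem}

The solutions of \cite{LOY} correspond to small $A$; see Remark~\ref{rem:LOY}.

\subsection{Complete solutions which are large in a compact region}

A smooth function on a compact interval can be extended in many ways. This leads to the following examples.

\begin{corollary}\label{cor:ex}
\begin{enumerate}
\item Every smooth solution on a compact triangle $\calD_{[t_1,t_2]}$ with regular axis is part of a solution obeying the conclusions of Theorem~\ref{thm:unif}. The extension can be chosen to have bounded Hawking mass and to be flat inside a past and a future light cone. It can also be chosen to have infinite BV norm and infinite Bondi mass on every $C_u$.
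\item For every $N$ there are solutions of both kinds in which $2m/r>\frac12$ somewhere, and in which the data on $C_0$ oscillate by more than $N$ within $\{r\le1\}$.
\item Every smooth periodic $f$ gives a time-periodic solution which is future and past causally geodesically complete.
\end{enumerate}
\end{corollary}

\subsection{Ideas of the proof and related work}

An incoming wave is blueshifted on its way to the axis, and this amplification must be controlled in the characteristic problem. We instead evolve away from the axis, in the spacelike variable $v-u$. In that direction the same effect is a damping, and the scalar field obeys a maximum principle. In addition, its total variation along light cones is bounded by its total variation along $\Gamma$. The product of these two bounds controls the right-hand sides of the Raychaudhuri equations, so no bootstrap argument is needed.

Theorem~\ref{thm:unif} rests on a weighted $L^p$ flux estimate, in which a large exponent $p$ plays the role of the missing small parameter. Theorem~\ref{thm:cgc}(1) follows from a virial inequality along geodesics. The example in Theorem~\ref{thm:cgc}(2) is a slowly shrinking version of Wyman's static solution \cite{Wy}, and the incomplete geodesic follows one of its photon spheres.

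Exchanging space and time is a classical device for waves in $1+1$ dimensions. For \eqref{SSESF} it was used away from the axis by Kilgore \cite{Kil}, building on work of Dafermos. Integration outward from the axis appears in Gundlach's numerical construction of the critical solution \cite{Gu}. Our total variation bound is an inequality of Kato type, like the $L^1$ contraction for two-velocity kinetic models. The treatment of the axis by averaging operators and the form of the geodesic equations are adapted from \cite{LOY}. The trapped geodesic is found by Wa\.zewski's topological method \cite{Wa}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the equations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:global}, and the estimates of Theorem~\ref{thm:unif} in Section~\ref{sec:unif}. Corollary~\ref{cor:ex} is deduced in Section~\ref{sec:ex}. All assertions of completeness follow from Theorem~\ref{thm:cgc}, whose proof in Section~\ref{sec:cgc} is independent of Sections~\ref{sec:unif} and~\ref{sec:ex}. Appendix~\ref{app} describes the solution with $f(t)=t$.

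\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

We use the notation
\[
t=\frac{u+v}2,\qquad x=\frac{v-u}2,\qquad \lambda=\rd_vr,\qquad\nu=\rd_ur,\qquad\mu=\frac{2m}r=1+4\Omega^{-2}\lambda\nu.
\]
In terms of $(r,\Omega,\phi)$, the system \eqref{ESS} consists of the wave equations
\begin{gather}
\rd_u\rd_v(r^2)=-\tfrac12\Omega^2,\qquad r\,\rd_u\rd_v\phi+\nu\,\rd_v\phi+\lambda\,\rd_u\phi=0,\label{wave}\\
\calW:=\rd_u\rd_v\log\Omega+r^{-1}\rd_u\rd_vr+\rd_u\phi\,\rd_v\phi=0,\label{waveOmega}
\end{gather}
and the constraints
\begin{equation}\label{constr}
\calE_v:=r\Omega^2\rd_v(\Omega^{-2}\lambda)+r^2(\rd_v\phi)^2=0,\qquad
\calE_u:=r\Omega^2\rd_u(\Omega^{-2}\nu)+r^2(\rd_u\phi)^2=0.
\end{equation}
By a \emph{$C^k$ solution on $\calD_I$}, where $3\le k\le\infty$, we mean a triple $(r,\Omega,\phi)$ of class $C^k$ up to the boundary, with $\Omega>0$ everywhere, $r=0$ on $\Gamma$ and $r>0$ off $\Gamma$, which solves \eqref{wave}--\eqref{constr} off $\Gamma$. Reparametrizing $u$ and $v$ by the same function, we can always arrange \eqref{axis} for some $f$. On $\Gamma$ we have $\lambda+\nu=0$, so the first equation in \eqref{wave} then gives
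\begin{equation}\label{bc}
\lambda=-\nu=\tfrac12,\qquad\mu=0\qquad\text{on }\Gamma.
\end{equation}

The problem is invariant under translations in $t$, under $\phi\mapsto\pm\phi+{\rm const}$, and under simultaneous scaling of $u$, $v$ and $r$. It is also invariant under the time reflection $(u,v)\mapsto(-v,-u)$.

The two equations \eqref{wave} alone imply
\begin{equation}\label{bianchi}
\rd_u\calE_v=-2r\lambda\calW,\qquad\rd_v\calE_u=-2r\nu\calW,\qquad
\rd_vm=2\Omega^{-2}\nu\big(\calE_v-r^2(\rd_v\phi)^2\big).
\end{equation}
Indeed, with $\omega=\log\Omega$, the first identity is the sum of
\begin{gather*}
\rd_u(r\rd_v\lambda)=-2\lambda\,\rd_u\lambda-\tfrac12\Omega^2\rd_v\omega,\qquad
\rd_u(-2r\lambda\,\rd_v\omega)=-2r\lambda\,\rd_u\rd_v\omega+\tfrac12\Omega^2\rd_v\omega,\\
\rd_u\big(r^2(\rd_v\phi)^2\big)=-2r\lambda\,\rd_u\phi\,\rd_v\phi.
\end{gather*}
The second is symmetric to it. The third follows by differentiating $2m=r+4(\Omega^{-2}\lambda)(r\nu)$.

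\subsection{Structure of the equations}

Where $\lambda>0>\nu$, we set
\[
D=\frac r\lambda\rd_v,\qquad\uD=\frac r\nu\rd_u.
\]
These are the derivatives with respect to $\log r$ along outgoing and incoming null curves. We also set
\[
\theta=D\phi,\qquad\zeta=\uD\phi,\qquad\alpha=\phi+\theta=\frac{\rd_v(r\phi)}\lambda,\qquad
y=\frac\mu{1-\mu},\qquad V=\frac{y\lambda|\nu|}{r^2}.
\]
Then \eqref{SSESF} gives
\begin{gather}
\rd_u\rd_vr=-Vr,\qquad\rd_u\rd_v(r\phi)=-Vr\phi,\qquad \uD\lambda=y\lambda,\qquad D\nu=y\nu,\label{eq:V}\\
D\mu=(1-\mu)\theta^2-\mu,\qquad Dy=(1+y)(\theta^2-y),\label{eq:y}\\
\uD\alpha=-y\theta,\qquad D(\nu\zeta)=-\nu\theta.\label{eq:alpha}
\end{gather}
The constraints become the Raychaudhuri equations
\begin{equation}\label{ray}
D\log\frac{|\nu|}{1-\mu}=\theta^2,\qquad\uD\log\frac\lambda{1-\mu}=\zeta^2.
\end{equation}

\subsection{Averaging operators}

Let $h=v-u$. For $j=1,2$ define
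\[
I_j[w](u,v)=\int_0^1\sigma^jw(u,u+\sigma h)\,d\sigma,\qquad
\uI_j[w](u,v)=\int_0^1\sigma^jw(v-\sigma h,v)\,d\sigma.
\]
For every $k\ge0$ these operators are bounded on $C^k$ of the square $S=[-1,1]^2$, and on $C^k$ of its half $\calD_{[-1,1]}$. A change of variables gives
\begin{equation}\label{avg}
\int_u^v(h^jw)(u,v')\,dv'=h^{j+1}I_j[w],\qquad\int_u^v(h^jw)(u',v)\,du'=h^{j+1}\uI_j[w].
\end{equation}

\section{Global solutions from data on the axis}\label{sec:global}

We first prove the a priori estimates. We then solve the equations near $\Gamma$, where they are singular, and continue the solution outward.

\subsection{The maximum principle}

In this subsection and the next, $(r,\Omega,\phi)$ is a $C^3$ solution on a compact triangle which satisfies \eqref{axis}.

\begin{lemma}\label{lem:sign}
We have $\lambda\ge\frac12$, $-\nu\ge\frac12$ and $0\le\mu<1$. Consequently $v-u\le2r$. The function $V$ is nonnegative and bounded.
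\end{lemma}

\begin{proof}
By \eqref{bc}, we have $\lambda>0>\nu$ near $\Gamma$. On any strip $\{x<x_1\}$ where this holds, $\mu<1$. Hence $\rd_vm\ge0$, so $m\ge0$ and $\rd_u\lambda=\rd_v\nu\le0$. Integrating from $\Gamma$ gives $\lambda,-\nu\ge\frac12$ on the closed strip. By continuity these bounds hold everywhere. Finally, the equation for $\rd_vm$ gives $m=O(r^3)$, so $V$ is bounded.
\end{proof}

\begin{proposition}\label{prop:max}
There is a kernel $R(u,v;t)$, defined for $u\le t\le v$, such that for every constant $c$
\begin{equation}\label{riemann}
r(\phi-c)(u,v)=\frac12\int_u^vR(u,v;t)\big(f(t)-c\big)\,dt,\qquad
1\le R\le\exp\int_u^t\!\!\int_t^vV\,dv'du'.
\end{equation}
Moreover, \eqref{main:max} holds, and
\begin{equation}\label{theta}
|\theta|\le\osc,\qquad|\zeta|\le\osc,\qquad y\le\osc^2.
\end{equation}
\end{proposition}

\begin{proof}
The function $\psi=r(\phi-c)$ solves $\rd_u\rd_v\psi=-V\psi$. By \eqref{bc},
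\begin{equation}\label{dpsi}
\begin{aligned}
\rd_v\psi(u,v)&=\tfrac12\big(f(v)-c\big)+\int_u^vV\psi(u',v)\,du',\\
-\rd_u\psi(u,v)&=\tfrac12\big(f(u)-c\big)+\int_u^vV\psi(u,v')\,dv'.
\end{aligned}
\end{equation}
Hence $\psi(u,v)=\frac12\int_u^v(f-c)\,dt+\iint_{\calD_{[u,v]}}V\psi$. Iterating this Volterra equation gives the representation in \eqref{riemann}, with $R=\sum_nR_n$, where
\[
R_0=1,\qquad R_{n+1}(u,v;t)=\int_u^t\!\!\int_t^vV(u',v')R_n(u',v';t)\,dv'du'.
\]
Since $R_1$ is nondecreasing in $v$, induction gives $0\le R_n\le R_1^n/n!$. This proves the bounds on $R$.

Take $c=\min_{[u,v]}f$. Then $\psi\ge0$ on $\calD_{[u,v]}$, and \eqref{dpsi} gives $\rd_v\psi\ge0\ge\rd_u\psi$. These are the lower bounds in \eqref{main:max}. The choice $c=\max_{[u,v]}f$ gives the upper bounds.

The three quantities in \eqref{main:max} are $\phi$, $\phi+\theta$ and $\phi+\zeta$, so the first two bounds in \eqref{theta} follow. The last follows from \eqref{eq:y}, since $y$ vanishes on $\Gamma$ and decreases along $C_u$ whenever it exceeds $\theta^2$.
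\end{proof}

\subsection{The total variation estimate}

\begin{proposition}\label{prop:TV}
We have
\begin{equation}\label{TV}
\int_u^v|\rd_v\phi|(u,v')\,dv'+\int_u^v|\rd_u\phi|(u',v)\,du'\le\TV(u,v),
\end{equation}
and \eqref{main:geo} holds.
\end{proposition}

\begin{proof}
The wave equation reads $r\,\rd_u\rd_v\phi=|\nu|\,\rd_v\phi-\lambda\,\rd_u\phi$. The functions $|\rd_u\phi|$ and $|\rd_v\phi|$ are Lipschitz, and almost everywhere
\[
\rd_v|\rd_u\phi|\ \le\ \frac{|\nu|}r|\rd_v\phi|-\frac\lambda r|\rd_u\phi|\ \le\ \rd_u|\rd_v\phi|.
\]
On $\Gamma$ the wave equation gives $\rd_u\phi=\rd_v\phi=\frac12f'$. Integrating $\rd_v|\rd_u\phi|-\rd_u|\rd_v\phi|\le0$ over $\calD_{[u,v]}$, we obtain \eqref{TV}.

By \eqref{ray} and \eqref{bc},
\[
\log\frac{2|\nu|}{1-\mu}=\int_u^v|\theta|\,|\rd_v\phi|(u,v')\,dv',\qquad
\log\frac{2\lambda}{1-\mu}=\int_u^v|\zeta|\,|\rd_u\phi|(u',v)\,du'.
\]
Both quantities are nonnegative, and by \eqref{theta} and \eqref{TV} their sum is at most $\osc\cdot\TV$. This gives the upper bounds for $\lambda$, $|\nu|$ and $\Omega^2=4\lambda|\nu|/(1-\mu)$. The rest of \eqref{main:geo} follows from Lemma~\ref{lem:sign} and \eqref{theta}.
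\end{proof}

\subsection{Existence and uniqueness near the axis}

It is convenient to solve the equations on both sides of the diagonal.

\begin{proposition}\label{prop:local}
Let $3\le k<\infty$. If $f$ is sufficiently small in $C^{k+1}([-1,1])$, then there is a triple $(r,\Omega,\phi)\in C^k(S)$, with $\Omega>0$ and $r/h>0$, which satisfies \eqref{axis} and solves \eqref{wave}--\eqref{constr} off the diagonal. It depends continuously on $f$. Under $u\leftrightarrow v$, the function $r$ is odd, and $\Omega$ and $\phi$ are even.

Moreover, for $f$ of any size, two $C^3$ solutions on $\calD_I$ satisfying \eqref{axis} agree near $\Gamma$.
\end{proposition}

\begin{proof}
\pfstep{Step 1: A fixed point problem}
Let $\bar f(u,v)=\int_0^1f(u+\sigma h)\,d\sigma$. For small $U=(a,b,c,M)\in C^k(S)^4$ define
\begin{gather*}
\lambda=\tfrac12+h^2a,\qquad\nu=-\tfrac12-h^2c,\qquad\rho=\tfrac12+h^2I_2[a],\qquad r=h\rho,\qquad m=h^3M,\\
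\mu=\frac{2h^2M}\rho,\qquad\phi=\frac{\frac12\bar f+h^2I_2[b]}\rho,\qquad W=-\frac{2M\lambda\nu}{(1-\mu)\rho^2},\\
\Pi=\tfrac12\rd_v\bar f+h\big(b-I_2[b]\big)-h\big(a-I_2[a]\big)\phi.
\end{gather*}
By \eqref{avg}, $\rd_vr=\lambda$ and $\rd_v(r\phi)=\frac12f(v)+h^2b$. Since $f(v)-\bar f=h\,\rd_v\bar f$, it follows that $r\rd_v\phi=h\Pi$. Consider the equations
\begin{equation}\label{fixed}
a=\uI_1[W],\qquad b=\uI_1[W\phi],\qquad c=I_1[W],\qquad M=I_2\Big[\frac{(1-\mu)\Pi^2}{2\lambda}\Big].
\end{equation}
The right-hand sides contain no derivatives of $U$. They define a smooth map from a neighborhood of $(f,U)=(0,0)$ in $C^{k+1}\times C^k(S)^4$ to $C^k(S)^4$, which vanishes at the origin. Its derivative in $U$ at the origin is
\[
(a,b,c,M)\mapsto\big(2\uI_1[M],\,0,\,2I_1[M],\,0\big),
\]
which is nilpotent. By the implicit function theorem, for small $f$ the system \eqref{fixed} has a unique small solution, and this solution depends continuously on $f$. The argument is equally valid for $k=0$, and on $\calD_{[-1,1]}$ in place of $S$.

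\pfstep{Step 2: The remaining equations}
By \eqref{avg}, the system \eqref{fixed} says that
\[
\rd_u\lambda=\rd_v\nu=-hW=\frac{2m\lambda\nu}{(1-\mu)r^2},\qquad
\rd_u\rd_v(r\phi)=\phi\,\rd_u\lambda,\qquad
\rd_vm=\frac{(1-\mu)r^2(\rd_v\phi)^2}{2\lambda}.
\]
The functions $\rd_ur$ and $\nu$ agree on the diagonal and have the same $v$-derivative, so they are equal. Define $\Omega>0$ by $\Omega^2=-4\lambda\nu/(1-\mu)$. Then \eqref{axis} and \eqref{wave} hold. The third identity in \eqref{bianchi} gives $\calE_v=0$, and the first then gives $\calW=0$. The second gives $\rd_v\calE_u=0$. Since $\calE_u$ vanishes on the diagonal, it vanishes everywhere.

\pfstep{Step 3: Uniqueness and parity}
Let a $C^3$ solution satisfying \eqref{axis} be given. Integrating the equation for $\rd_vm$ from $\Gamma$ shows that $M=m/h^3$ is continuous. Integrating the equations for $r$ and $r\phi$ then shows that the corresponding $U$ is continuous and solves \eqref{fixed}.

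Rescale a triangle $\calD_{[t_0-\ell,t_0+\ell]}$ to $\calD_{[-1,1]}$, and subtract $f(t_0)$ from $\phi$. The new $f$ is $O(\ell)$ in $C^1$ and the new $U$ is $O(\ell^2)$ in $C^0$, locally uniformly in $t_0$. For small $\ell$, Step 1 with $k=0$ shows that $U$ is determined by $f$. This proves uniqueness near $\Gamma$.

Finally, if $(r,\Omega,\phi)$ is the solution on $S$ constructed above, then $(-r,\Omega,\phi)(v,u)$ solves the same problem. Its functions $M$ and $W$ are the reflections of the original ones, so its $U$ is small in $C^0$. By uniqueness the two solutions coincide.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:pf}

\pfstep{Step 1: Global existence}
It suffices to treat compact $I$. Extend $f$ smoothly to $\R$ and fix $k\ge3$. By scaling, Proposition~\ref{prop:local} gives a $C^k$ solution near each point of $\Gamma$. By uniqueness and compactness, these patch together on a strip $\calD_I\cap\{x\le x_0\}$ with $x_0>0$.

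Where $r>0$, the equations \eqref{wave}--\eqref{waveOmega} form a semilinear wave system for $(r,\log\Omega,\phi)$ with principal part $\rd_t^2-\rd_x^2$. We take $x$ as the evolution variable, with Cauchy data on $\{x=x_0\}$. Their domain of determinacy is $\calD_I\cap\{x\ge x_0\}$. By the standard theory of such systems, there is a unique local $C^k$ solution, which depends continuously on the data. It continues as long as $r$ stays away from zero and the unknowns and their first derivatives stay bounded. The constraints propagate by \eqref{bianchi}.

Propositions~\ref{prop:max} and~\ref{prop:TV} therefore apply at every point reached. On $\{x\ge x_0\}$ they bound $r$, $r^{-1}$, $\lambda$, $\nu$, $\log\Omega$ and $\phi$, as well as $\rd_v\phi=\lambda\theta/r$ and $\rd_u\phi=\nu\zeta/r$. Integrating \eqref{waveOmega} along null curves then bounds the first derivatives of $\log\Omega$. Hence the solution exists on all of $\calD_I$.

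It is unique among $C^3$ solutions, so it is independent of $k$ and is smooth. Both stages of the construction are continuous in $f$.

\pfstep{Step 2: The spacetime}
Let $I=\R$. By Proposition~\ref{prop:local}, applied for every $k$, the functions $\Omega$, $\phi$ and $\varrho=r/x$ extend to smooth even functions of $x$. Also $\Omega=\varrho=1$ at $x=0$. Let $X\in\R^3$ be Cartesian coordinates with $|X|=x$. Then
\[
g=-\Omega^2dt^2+\varrho^2|dX|^2+\frac{\Omega^2-\varrho^2}{x^2}(X\cdot dX)^2.
\]
Smooth even functions of $x$ are smooth functions of $x^2$ \cite{Wh}. So $g$ and $\phi$ are smooth on $\R^4$, and \eqref{ESS} holds on the axis by continuity.

Along a future directed causal curve, $u$ and $v$ are nondecreasing and $t$ is strictly increasing. If $t$ stays bounded, the curve remains in a compact set. Its Euclidean speed with respect to $t$ is then bounded, so it has an endpoint. Thus $t\to\infty$ along every future inextendible causal curve, and likewise towards the past. The level sets of $t$ are therefore Cauchy hypersurfaces. \qed

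\section{Uniform estimates}\label{sec:unif}

In this section $f$ satisfies \eqref{sparse}, and $C$ denotes constants depending only on $A$ and $\gamma$. Since $v-u\le2r$, Proposition~\ref{prop:max} gives
\begin{equation}\label{basic}
|\phi|,|\alpha|\le A,\qquad|\theta|\le2A\min\{1,r\},\qquad 0\le y\le4A^2\min\{1,r^2\}.
\end{equation}
In particular $1-\mu\ge(1+4A^2)^{-1}$. By \eqref{main:geo}, we also have $\lambda,|\nu|\le C$ on $\{r\le1\}$. To bound $\lambda$ and $\nu$ everywhere, we need some decay of $y$ in $r$.

\subsection{A weighted $L^p$ flux}

Set
\[
\delta=\frac\gamma2,\qquad K=\frac4{\delta^2},\qquad H=\frac\delta2e^{Ky}.
\]

\begin{lemma}\label{lem:pointwise}
There is an even integer $p=p(A,\gamma)\ge2$ such that
\begin{equation}\label{pointwise}
(\uD+y)(\alpha^p)+(D+y)(H\phi^p)\le\delta\alpha^p.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:alpha} and convexity,
\[
(\uD+y)(\alpha^p)=y\big(\alpha^p+p\alpha^{p-1}(\phi-\alpha)\big)\le y\phi^p.
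\]
By \eqref{eq:y}, the left-hand side of \eqref{pointwise} is therefore at most
\[
H\phi^p\Big(\frac yH+y+K(1+y)\theta^2-Ky-Ky^2\Big)+pH\phi^{p-1}\theta.
\]
This vanishes where $\phi=0$. Elsewhere put $z=p\theta/\phi$, so that $\alpha^p=\phi^p(1+z/p)^p$. We have
\[
\frac yH+y\le\frac{4y}\delta\le1+Ky^2,\qquad\theta^2=\frac{|\theta||\phi||z|}p\le\frac{2A^2|z|}p.
\]
With $\eta=2A^2K(1+4A^2)/p$, it thus suffices to prove
\begin{equation}\label{elem}
1+z+\eta|z|-Ky\le2e^{-Ky}\Big(1+\frac zp\Big)^p\qquad\text{for }z\in\R,\ 0\le y\le4A^2.
\end{equation}
Take $p$ so large that $\eta\le\frac12$. If $z\le-2$, the left-hand side is nonpositive and \eqref{elem} holds. If $z\ge0$, the left-hand side is at most $1+2z$ and the right-hand side is at least $2e^{-4KA^2}(1+z/2)^2$. So \eqref{elem} holds for $z\ge z_0$, with $z_0$ independent of $p$.

On the remaining compact set, the two sides converge uniformly as $p\to\infty$ to $1+z-Ky$ and $2e^{z-Ky}$. The first limit is strictly smaller than the second, so \eqref{elem} holds for large $p$.
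\end{proof}

\begin{proposition}\label{prop:decay}
With $\sigma=\gamma/p$, we have $y\le C\min\{r^2,r^{-\sigma}\}$.
\end{proposition}

\begin{proof}
By \eqref{eq:V}, any two functions $F_1$ and $F_2$ satisfy
\[
-\rd_u(\lambda F_1)+\rd_v(|\nu|F_2)=\frac{\lambda|\nu|}r\big((\uD+y)F_1+(D+y)F_2\big).
\]
Take $F_1=w\alpha^p$ and $F_2=wH\phi^p$, with the Lipschitz weight $w=\min\{r,r^{-\delta}\}$. On $\{r>1\}$ we have $Dw=\uD w=-\delta w$, so the right-hand side is nonpositive by Lemma~\ref{lem:pointwise}. At a point $(u',v')$ with $r<1$ we have $v'-u'\le2$, and the right-hand side is at most
\[
C(\alpha^p+\phi^p)\le C\max_{[v'-2,v']}f^2\le C\int_{v'-2}^{v'}\big(f^2+|ff'|\big)\,dt\le C\int_{v'-2}^{v'}|f|\,dt.
\]
Here we used \eqref{main:max}.

Integrate over $\calD_{[u,v]}$. There is no boundary term on $\Gamma$, where $w=0$, and the term on the incoming side is nonnegative. Hence
\[
\int_u^vw\alpha^p\lambda(u,v')\,dv'\le C\int_{u-2}^v|f|\,dt\le C(1+r)^{1-\gamma},
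\]
where $r=r(u,v)$. For $r\ge1$ it follows that
\[
\int_u^v\alpha^p\lambda\,dv'\le A^p+Cr^{1-\gamma+\delta}\le Cr^{1-\gamma/2}.
\]
Since $\lambda\alpha^2=\lambda\theta^2+\rd_v(r\phi^2)$, we also have
\begin{equation}\label{mass}
2m=\int_u^v(1-\mu)\theta^2\lambda\,dv'\le\int_u^v\alpha^2\lambda\,dv'.
\end{equation}
H\"older's inequality for the probability measure $\lambda\,dv'/r(u,v)$ now gives $\mu\le Cr^{-\gamma/p}$ for $r\ge1$. Together with \eqref{basic}, this proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unif}}

Completeness follows from Theorem~\ref{thm:cgc}. We prove the estimates for the $v$-derivatives. Those for the $u$-derivatives follow by time reflection.

\pfstep{Step 1: The geometry}
Let $G=y|\nu|/r$. By \eqref{eq:V} and \eqref{dpsi},
\begin{equation}\label{intG}
\log(2\lambda)=\int_u^vG(u',v)\,du',\qquad\rd_v(r\phi)=\tfrac12f(v)+\int_u^vG\lambda\phi(u',v)\,du'.
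\end{equation}
The first integral equals $\int y\,dr/r$, which is bounded by Proposition~\ref{prop:decay}. So $\lambda\le C$, and likewise $|\nu|\le C$. In particular $r$ is comparable to $v-u$, and
\begin{equation}\label{Vdecay}
V\le C(1+v-u)^{-2-\sigma}.
\end{equation}

\pfstep{Step 2: The scalar field and the mass}
By \eqref{Vdecay}, the exponent in \eqref{riemann} is at most $C\int_0^\infty h(1+h)^{-2-\sigma}\,dh<\infty$. Hence $R\le C$, and
\[
|r\phi|\le C\int_u^v|f|\,dt\le C\min\{r,r^{1-\gamma}\}.
\]
Inserting the first of these inequalities in \eqref{dpsi} and exchanging the order of integration, we obtain
\begin{equation}\label{conv}
|2\rd_v(r\phi)(u,v)-f(v)|\le C\int_u^v(1+v-t)^{-1-\sigma}|f(t)|\,dt.
\end{equation}
The kernel is integrable and \eqref{sparse} is translation invariant. Therefore, for $u\le v_1\le v_2$,
\begin{equation}\label{alphaL1}
\int_{v_1}^{v_2}|\alpha|\lambda(u,v)\,dv\le C\min\Big\{(v_2-v_1)^{1-\gamma},\ \int_\R|f|\,dt\Big\}.
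\end{equation}
With \eqref{mass} and \eqref{basic}, this gives $\mu\le C\min\{1,r^{-\gamma}\}$ and completes the proof of \eqref{unif:geo}. It follows that $G\le C(1+r)^{-1-\gamma}$. So \eqref{intG} yields the limits as $u\to-\infty$, at the stated rate.

\pfstep{Step 3: Derivatives}
The bound for $\rd_v(r\phi)=\lambda\alpha$ is already known. By \eqref{eq:V}, \eqref{eq:y} and \eqref{basic},
\[
|\rd_vG|=\frac{\lambda|\nu|}{r^2}\big|(1+y)\theta^2-2y\big|\le C(1+r)^{-2},\qquad|\rd_v\phi|=\frac{\lambda|\theta|}r\le C.
\]
Moreover $G=0$ on $\Gamma$. Differentiating the first formula in \eqref{intG} gives $|\rd_v\lambda|\le C$. Differentiating the second then gives $|\rd_v^2(r\phi)|\le C$. This proves \eqref{unif:der}, and shows that $|\rd_v\alpha|\le C$.

The data induced on $C_{u_0}$ are $\alpha(u_0,\cdot)$, expressed in a coordinate $\tilde v$ with $d\tilde v=2\lambda\,dv$. Since $1\le2\lambda\le C$, the bounds on $\alpha$ and $\rd_v\alpha$, together with \eqref{alphaL1}, give \eqref{LOYcond} with the constant $C$. \qed

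\begin{remark}\label{rem:LOY}
The solutions of \cite[Theorem 1.1]{LOY} satisfy $|f|+|f'|\le C\epsilon$ and $m\le C\epsilon^2\min\{r^3,r^{1-\gamma}\}$, and their $\lambda$ and $|\nu|$ are comparable to $1$ \cite[Section 3]{LOY}. For them, \eqref{Vdecay} and \eqref{conv} therefore hold with $\sigma=\gamma$ and with the constant $C\epsilon^2$. Take $u$ to be the initial value in \eqref{conv}, integrate over an interval of length $h$, and take the supremum over such intervals. The right-hand side can be absorbed. Thus their central values satisfy \eqref{sparse} on a half-line, with $A=C\epsilon$.
\end{remark}

\section{Proof of Corollary~\ref{cor:ex}}\label{sec:ex}

\pfstep{Step 1: Finite mass}
Normalize the given solution by \eqref{axis}, and extend its central value to a smooth function $f_0$ supported in $[t_1-1,t_2+1]$. This function satisfies \eqref{sparse} with $\gamma=\frac12$ and some $A$. By uniqueness, the resulting solution extends the given one, and it is flat on $\{v\le t_1-1\}$ and on $\{u\ge t_2+1\}$. Its Hawking mass is bounded by \eqref{mass} and \eqref{alphaL1}.

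\pfstep{Step 2: Infinite mass and BV norm}
As in \cite[Section 5]{LOY}, we add a sparse sequence of bumps. Let $\chi\ge0$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put
\[
f(t)=f_0(t)+\sum_{k\ge1}\chi(t-t_2-4^k).
\]
An interval of length $h$ meets $O(\log(2+h))$ of the bumps, so \eqref{sparse} holds with $\gamma=\frac12$.

By \eqref{riemann} and the bound $R\le C$, we have $r\phi\ge-C$ everywhere and $r\phi\ge0$ for $u\ge t_2+1$. Fix $u$. By \eqref{dpsi} and \eqref{Vdecay},
\[
\lambda\alpha(u,v)\ge\tfrac12f(v)-o(1)\qquad\text{as }v\to\infty.
\]
Since $\phi\to0$, the function $\theta=\alpha-\phi$ is bounded below by a positive constant on infinitely many disjoint unit intervals. The equality in \eqref{mass} then shows that $m\to\infty$. If $\alpha(u,\cdot)$ had bounded variation, it would converge, and its average $\phi$ would have the same limit. This would force $\theta\to0$. So the BV norm is infinite.

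\pfstep{Step 3: Large amplitude}
Apply Steps 1 and 2 to the solution with $f(t)=t$, restricted to $\calD_{[0,T]}$. By Lemma~\ref{lem:wyman}, we have $\mu>\frac12$ somewhere in this triangle if $T$ is large. The same lemma gives $\alpha(0,T)\ge T/2$, while $\alpha(0,0)=0$. Take $T>2N$, and rescale so that the triangle lies in $\{r\le1\}$. Scaling does not change the values of $\alpha$ and $\mu$.

\pfstep{Step 4: Periodic solutions}
If $f$ has period $T$, then by uniqueness the solution is invariant under $(u,v)\mapsto(u+T,v+T)$. Since $f'$ is bounded, Theorem~\ref{thm:cgc} gives completeness. \qed

\section{Causal geodesic completeness}\label{sec:cgc}

We now prove Theorem~\ref{thm:cgc}. By time reflection it suffices to consider the future direction.

\subsection{The geodesic equations}

Let $\xi:[0,s_f)\to\mathcal M$ be a future directed causal geodesic with affine parameter $s$, maximally extended to the future. A geodesic which has an endpoint can be continued \cite[Lemma 5.8]{ON}. So by Section~\ref{subsec:pf}, if $s_f<\infty$ then $t\to\infty$, and hence $v\to\infty$, along $\xi$.

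The axis is a complete geodesic, since it is the fixed set of the rotations and $t$ is proper time on it. Any other geodesic meets it only at isolated values of $s$. Radial null geodesics are complete as well. Indeed, $\Omega^2\dot u$ is constant on the incoming part, $\Omega^2\dot v$ is constant on the outgoing part, and $\Omega\ge1$. We exclude these cases from now on.

Let $\bfC^2=-g(\dot\xi,\dot\xi)$, and let $\bfJ$ be the total angular momentum, with $\bfC,\bfJ\ge0$. Both are conserved, and they are not both zero. Off the axis, define
\[
P=\lambda\dot v,\qquad Q=|\nu|\dot u,\qquad B=\Big(\bfC^2+\frac{\bfJ^2}{r^2}\Big)^{1/2}.
\]
Then $\Omega^2\dot u\dot v=B^2$, so $P$ and $Q$ are positive, and
\begin{equation}\label{PQ}
\dot r=P-Q,\qquad4PQ=(1-\mu)B^2,\qquad\dot v\le2P,\qquad\dot u\le2Q.
\end{equation}
The geodesic equations are (see \cite[Section 6.2]{LOY})
\[
\ddot v=-(\rd_v\log\Omega^2)\dot v^2-\frac{2\nu\bfJ^2}{\Omega^2r^3},\qquad
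\ddot u=-(\rd_u\log\Omega^2)\dot u^2-\frac{2\lambda\bfJ^2}{\Omega^2r^3}.
\]
Together with \eqref{constr} and $\rd_u\rd_vr=-\mu\Omega^2/(4r)$, they give
\begin{equation}\label{geod}
\dot P=-\frac{\theta^2P^2}r+N,\qquad\dot Q=\frac{\zeta^2Q^2}r-N,\qquad
N=\frac{(1-\mu)\bfJ^2}{2r^3}-\frac{\mu B^2}{4r}.
\end{equation}

\subsection{A logarithmic bound for the outgoing wave}

The next estimate controls $\zeta$ on the whole of $C_u$ in terms of $f$ near the vertex alone.

\begin{lemma}\label{lem:log}
Let $a(u)=1+\max_{[u,u+2]}|f'|$. There is an absolute constant $C_0$ such that
\[
\mu+\zeta^2\le C_0\log\big(1+a(u)r\big).
\]
\end{lemma}

\begin{proof}
If $ar\le1$, then $v-u\le2r\le2$, so $\osc\le2ar$. The claim then follows from \eqref{theta}. In particular $|\zeta|\le2$ at the point of $C_u$ where $ar=1$.

Now suppose that $ar>1$. We integrate along $C_u$ from that point to $(u,v)$, with respect to $\tau=\log r$. Recall that $D|\nu|=y|\nu|\ge\mu|\nu|\ge0$. Using \eqref{eq:y}, we get
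\begin{align*}
\int|\nu|(1-\mu)\theta^2\,d\tau&=\int|\nu|(D\mu+\mu)\,d\tau\le\int D\big(|\nu|\mu+|\nu|\big)\,d\tau\le2|\nu|(u,v),\\
\int\frac{|\nu|}{1-\mu}\,d\tau&=\int\big(|\nu|+D|\nu|\big)\,d\tau\le\big(1+\log(ar)\big)|\nu|(u,v).
\end{align*}
Integrating $D(\nu\zeta)=-\nu\theta$ and applying the Cauchy--Schwarz inequality gives
\[
|\zeta|\le2+\sqrt{2\big(1+\log(ar)\big)}.
\]
Since $\mu<1$, the lemma follows.
\end{proof}

\subsection{Proof of completeness}

Along $\xi$ define
\[
z=\frac{B^2}{4Q^2},\qquad\Psi=\frac r{1+z}.
\]
Then $0\le\Psi\le r$, so $\Psi$ extends continuously by zero where $\xi$ crosses the axis.

\begin{lemma}\label{lem:virial}
Off the axis we have $\dot\Psi+Q\le C_1\big(a(u)+\Psi\big)$, where $C_1$ depends only on $\bfC$ and $\bfJ$.
\end{lemma}

\begin{proof}
Put $j=\bfJ^2/(r^2B^2)\in[0,1]$. By \eqref{PQ} and \eqref{geod},
\[
\frac{\dot r}Q=(1-\mu)z-1,\qquad
\frac{r\dot Q}{Q^2}=\zeta^2-2(1-\mu)jz+\mu z,\qquad
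\frac{d}{ds}\log B^2=-\frac{2j\dot r}r.
\]
Therefore
\[
\frac{r\dot z}{zQ}=2j(1+z)-2\mu(1+j)z-2\zeta^2,
\]
and so
\[
\dot\Psi+Q=\frac{Qz}{1+z}\Big(2(1-j)-\mu+\frac{2\mu(1+j)z+2\zeta^2}{1+z}\Big).
\]
Now
\[
\frac{Qz}{1+z}=\frac{B\sqrt z}{2(1+z)}\le\frac B4,\qquad(1-j)B=\frac{\bfC^2}B\le\bfC,\qquad B\le\bfC+\frac\bfJ r.
\]
Hence
\[
\dot\Psi+Q\le\bfC+\Big(\bfC+\frac\bfJ r\Big)\Big(\mu+\frac{\zeta^2}{1+z}\Big).
\]
By Lemma~\ref{lem:log} and $\log(1+ar)\le ar$, the terms containing $\bfJ$ contribute at most $C_0\bfJ a$. By the same lemma and $\log(1+ar)\le a+r$, we have $\zeta^2/(1+z)\le C_0(a+\Psi)$. Since $\mu<1\le a$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cgc}(1)]
We first note that
\begin{equation}\label{osgood}
\int_0^\infty\frac{dt}{\Lambda(t)+t}=\infty.
\end{equation}
Otherwise monotonicity would give $\frac t{\Lambda(t)+t}\le2\int_{t/2}^t\frac{dt'}{\Lambda(t')+t'}\to0$. Then $\Lambda(t)+t\le2\Lambda(t)$ for large $t$, and $\int dt/\Lambda$ would be finite.

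Suppose that $s_f<\infty$, and let $Z(s)=\Psi(s)+\int_0^sQ\,ds'$. This function is continuous and nonnegative, and it is $C^1$ away from isolated points. By \eqref{PQ}, $u(0)\le u\le u(0)+2Z$. The hypothesis on $f'$ and Lemma~\ref{lem:virial} give
\[
\dot Z\le C\big(\Lambda(C+2Z)+Z\big),
\]
where $C$ depends on $f$ and $\xi$. By \eqref{osgood}, $Z$ is bounded on $[0,s_f)$. Hence so is $u$.

Since $v\to\infty$, we get $r\ge\frac12(v-u)\ge1$ for $s$ near $s_f$. There \eqref{geod} gives $\dot P\le\bfJ^2/2$. So $P$ is bounded, and therefore so is $\dot v$. This contradicts $v\to\infty$.
\end{proof}

\subsection{An incomplete null geodesic}

\begin{proof}[Proof of Theorem~\ref{thm:cgc}(2)]
\pfstep{Step 1: Choice of $f$}
Extend $\Lambda$ by $\Lambda(0)$ to $t<0$. Let $\chi\ge0$ be smooth, supported in $[0,1]$ and of integral $1$. Put
\[
L(t)=\int_0^1\frac{\chi(t')}{\Lambda(t-t')}\,dt',\qquad f(t)=\int_0^t\frac{dt'}{L(t')}.
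\]
Then $1/\Lambda\le L\le1$, so $|f'|\le\Lambda$. Also $\int_0^\infty L\,dt<\infty$, and $L$ tends to zero with all its derivatives as $t\to\infty$.

Translate $t_0$ to $0$, divide all lengths by $L_0=L(t_0)$, and subtract $f(t_0)$ from $\phi$. The new central value has derivative $1/\tilde L$, where $\tilde L(t)=L(t_0+L_0t)/L_0$. We have $\tilde L(0)=1$, and $\tilde L^{(k)}(t)=L_0^{k-1}L^{(k)}(t_0+L_0t)$ for $k\ge1$. So $\tilde L\to1$ in $C^\infty_{\rm loc}$ as $t_0\to\infty$.

By Theorem~\ref{thm:main}, the rescaled solutions converge in $C^\infty_{\rm loc}$ to the static solution of Appendix~\ref{app}. The function $F=r/L(t)$ converges in the same sense to the area radius of that solution.

\pfstep{Step 2: A shell}
In the static solution, consider a null geodesic at a point off the axis where $\dot r=0$. There $P^2=Q^2=(1-\mu)B^2/4$ and $\zeta^2=\theta^2$. So \eqref{geod} gives
\[
\nabla^2r(\dot\xi,\dot\xi)=\ddot r=\frac{(1-\mu)B^2}{2r}\,(2-y-\theta^2).
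\]
By Lemma~\ref{lem:wyman}, there are radii $0<\rho_1<\rho_2$ such that this is negative at $\rho_1$ and positive at $\rho_2$.

The null directions over a compact set form a compact set. By Step 1, there is therefore a time $t_*$ with the following properties in $\{t\ge t_*\}$. First, every null geodesic satisfies
\begin{equation}\label{convex}
\ddot F<0\quad\text{where }F=\rho_1,\ \dot F=0;\qquad\quad
\ddot F>0\quad\text{where }F=\rho_2,\ \dot F=0.
\end{equation}
Second, $\Omega$ is bounded in the shell $\{\rho_1\le F\le\rho_2\}$. Third, in this shell $\dot F>0$ along outgoing radial null geodesics, and $\dot F<0$ along incoming ones.

\pfstep{Step 3: A geodesic which stays in the shell}
Choose a continuous path of future null vectors based on $\{t=t_*\}$, with parameter $\sigma\in[0,1]$. It starts with an incoming radial vector at $F=\rho_1$ and ends with an outgoing radial vector at $F=\rho_2$. For $0<\sigma<1$ its base point satisfies $\rho_1<F<\rho_2$. Let $\xi_\sigma$ be the corresponding geodesics.

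Let $\Sigma_1$ be the set of $\sigma$ for which $\xi_\sigma$ enters $\{F<\rho_1\}$ before meeting $\{F\ge\rho_2\}$. Let $\Sigma_2$ be the set for which it enters $\{F>\rho_2\}$ before meeting $\{F\le\rho_1\}$. These sets are disjoint, and they are open in $[0,1]$ by continuous dependence. Since $0\in\Sigma_1$ and $1\in\Sigma_2$, some $\sigma\in(0,1)$ belongs to neither.

By \eqref{convex}, a geodesic which reaches the boundary of the shell from inside leaves the shell immediately afterwards. So this $\xi_\sigma$ satisfies $\rho_1<F<\rho_2$ throughout its future.

\pfstep{Step 4: Its affine length}
A radial null geodesic either reaches $r=0$ or has $r\to\infty$. Hence $\xi_\sigma$ has $\bfJ>0$. Along it $r\le\rho_2L(t)$, so
\[
\dot t\ge\sqrt{\dot u\dot v}=\frac\bfJ{\Omega r}\ge\frac c{L(t)}
\]
for some $c>0$. Its future affine length is at most $c^{-1}\int_{t_*}^\infty L\,dt<\infty$.
\end{proof}

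\appendix
\section{The solution with linear central value}\label{app}

The choice $f(t)=t$ gives Wyman's static solution \cite{Wy}, which can also be viewed as a stiff fluid star of infinite extent. Its phase plane is known; see for instance \cite{BD}. We include a proof of the facts used above.

\begin{lemma}\label{lem:wyman}
For $f(t)=t$ we have $\phi=t$ and $\theta=-\zeta>0$ off the axis, and $r$ and $\Omega$ depend only on $x$. Each of the functions $\mu-\frac12$ and $2-y-\theta^2$ takes both signs at arbitrarily large $r$.
\end{lemma}

\begin{proof}
By uniqueness and translation invariance, $r$, $\Omega$ and $\phi-t$ depend only on $x$. Time reflection followed by $\phi\mapsto-\phi$ preserves $f$ and changes the sign of $\phi-t$. Hence $\phi=t$. It follows that $\lambda=-\nu$ and $\theta=-\zeta=r/(2\lambda)$. By \eqref{eq:V} and \eqref{eq:y},
\[
D\theta=(1-y)\theta,\qquad Dy=(1+y)(\theta^2-y).
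\]
This is an autonomous system in $\log r\in\R$, and our orbit tends to $(\theta,y)=(0,0)$ at the axis. The function
\[
\mathcal L=\tfrac12\theta^2-\log\theta+y-2\log(1+y)
\]
has compact sublevel sets in $\{\theta>0,\ y>-1\}$, and $D\mathcal L=-(y-1)^2$. The only invariant subset of $\{\theta>0,\ y=1\}$ is the point $(1,1)$. By LaSalle's principle, the orbit converges to this point as $r\to\infty$.

The linearization at $(1,1)$ has the matrix $\left(\begin{smallmatrix}0&-1\\4&-2\end{smallmatrix}\right)$, with eigenvalues $-1\pm i\sqrt3$. So the orbit winds around $(1,1)$ infinitely often. In each turn it visits both sides of the curves $\{y=1\}$ and $\{y+\theta^2=2\}$, which pass through this point. Since $\mu-\frac12$ has the sign of $y-1$, the lemma follows.
\end{proof}

\end{document}
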